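\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Pay}{\mathsf{Pay}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\umax}{u_{\mathsf{max}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A Deterministic Optimal $1-1/e$ Competitive Budget-Feasible\\ Mechanism for Large Markets with Indivisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A requester with a fixed budget wants to hire workers whose costs are private. Anari, Goel and Nikzad showed that for additive utilities in large markets, the best approximation ratio of a truthful budget-feasible mechanism is $1-1/e$. Their mechanism must either hire fractions of workers or toss coins. For deterministic mechanisms that hire whole workers, the best ratio known was $1/2$.

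We show that neither fractions nor coins are needed. For every $\eps>0$ we give a deterministic, truthful, budget-feasible, polynomial-time mechanism for indivisible items with ratio $1-1/e-\eps$ in large markets. The same ratio holds for all XOS utilities, and hence for all nonnegative submodular ones, in time polynomial in the number of XOS clauses. This is optimal for each of these classes, even among randomized mechanisms. The mechanism replaces coin tosses with a hat-guessing strategy, in which the price offered to a seller is selected by the order of the other bids. Finally, for monotone submodular utilities given by a value oracle, we improve the deterministic polynomial-time ratio in large markets from about $0.387$ to $1/2$.
\end{abstract}

\section{Introduction}

On a crowdsourcing platform, a requester spends a fixed budget on many small jobs. She can judge what each worker's contribution is worth to her, but she does not know the lowest wage he would accept. A truthful mechanism collects bids, selects workers, and sets wages that make honest bidding a dominant strategy. The wages must fit in the budget.

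Singer~\cite{Singer} introduced this problem. For additive utilities in arbitrary markets, randomized mechanisms can guarantee half of the full-information optimum and no more~\cite{CGL,GJLZ}. Deterministic mechanisms are provably weaker: they cannot exceed $1/(1+\sqrt2)$~\cite{CGL}. Anari, Goel and Nikzad~\cite{AGN} considered \emph{large markets}, in which every worker is small, and proved that the optimal ratio there is $1-1/e$.

Their mechanism buys a fraction of each item, and this fraction decreases smoothly with the bid. When items are indivisible, the fractions become probabilities. Truthfulness and the approximation ratio then hold in expectation, and a worker who loses cannot check the result without trusting the requester's coins. This raises the question: \emph{is $1-1/e$ attainable by a deterministic mechanism, or does the gap between deterministic and randomized mechanisms persist in large markets?}

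We show that the gap vanishes. It does so for additive utilities, and also for submodular and XOS utilities.

\subsection{The Model}

There is one buyer with budget $B$ and a set $S=\{1,\dots,n\}$ of sellers. Seller $i$ owns one indivisible item and has a private cost $c_i\ge0$. The buyer has a public utility function $U:2^S\to\mathbb{R}_+$ with $U(\emptyset)=0$. For a vector $x$ and a set $T$ we write $x(T)=\sum_{i\in T}x_i$. The benchmark is $U^*=\max\{U(T):c(T)\le B\}$.

A deterministic mechanism maps bids to a set of winners and their payments. Losers are paid nothing. We require three properties on \emph{all} bid vectors:
\begin{enumerate}
\item Budget feasibility: the payments add up to at most $B$.
\item Individual rationality: every winner is paid at least its bid.
\item Truthfulness: bidding $c_i$ is a dominant strategy for seller $i$.
\end{enumerate}
The last two hold if a winner keeps winning when it lowers its bid and is paid the supremum of its winning bids~\cite{Myerson}. The mechanism has ratio $\alpha$ on an instance if its winners have utility at least $\alpha U^*$. From Section~\ref{sec:approach} on, we scale money so that $B=1$.

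\paragraph{Utility functions.} We call $U$ \emph{XOS} if $U(T)=\max_{a\in\cA}a(T)$ for a finite set $\cA\subseteq\mathbb{R}^S$ of \emph{clauses}. Clauses may have negative entries. An additive function has a single clause. Every submodular $U$, monotone or not, is XOS in this sense: take one clause for each ordering of $S$, consisting of the marginal utilities along that ordering.

\subsubsection{The Large Market Assumption}

Two assumptions are used in~\cite{AGN}: all costs are small compared with $B$, or all individual utilities are small compared with $U^*$. The following definition covers both.

\begin{definition}
An instance is \emph{$\theta$-large} if every seller $i$ satisfies $c_i\le\theta B$ or $U(\{i\})\le\theta U^*$.
\end{definition}

\subsection{Our Results}

All of our mechanisms are deterministic, truthful, individually rational and budget feasible.
\begin{enumerate}
\item For additive utilities and indivisible items, we obtain ratio $1-1/e-\eps$ in sufficiently large markets, in time polynomial in the input length and $1/\eps$ (Section~\ref{sec:main}).
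\item The same mechanism has the same ratio for every XOS utility. Its running time is polynomial if the clauses are listed in the input. If running time is unrestricted, we can achieve $1-1/e-O(\sqrt\theta\log^{3/2}(1/\theta))$ in $\theta$-large markets (Section~\ref{sec:main} and Appendix~\ref{app:lll}).
\item For monotone submodular utilities given by a value oracle, we obtain ratio $\frac12-\frac52\theta$ in polynomial time when $\max_iU(\{i\})\le\theta U^*$ (Appendix~\ref{app:sub}).
\end{enumerate}

The constant $1-1/e$ cannot be raised. By~\cite[Section 6]{AGN}, no truthful budget-feasible mechanism, even a randomized one, has a better ratio in large markets. This holds under either of their assumptions, and already when all items have utility $1$. So the first two results determine the optimal deterministic ratio for additive, submodular and XOS utilities. We do not obtain $1-1/e$ in polynomial time for submodular utilities given by a value oracle; the third result is the best we can prove there.

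\subsection{Related Work}

The closest work is~\cite{AGN}. Besides the additive result, it gives deterministic large-market mechanisms for monotone submodular utilities, with ratio $1/2$ in exponential time and $1/3$ in polynomial time. Jalaly and Tardos~\cite{JT} raised the polynomial-time ratio to $1/2.58\approx0.387$. Rubinstein and Zhao~\cite{RZ} gave a mechanism for additive utilities that does at least as well as that of~\cite{AGN} on every large instance, up to a vanishing error; it is randomized. Anagnostides et al.~\cite{ABLMVZ} select winners by maximizing a potential function, and their large-market bound for this rule tends to $1/e$ for XOS utilities. To our knowledge, no deterministic mechanism with a ratio above $1/2$ was known for indivisible items, even for unit utilities.

Without the large market assumption, deterministic mechanisms for submodular utilities include the clock auctions of Balkanski et al.~\cite{BGGST}. Han and Lu~\cite{HL} recently reached $1/3.796$ in the monotone case, using a logarithmic potential.

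We use several earlier ideas. Our prices generalize the allocation rule $\ln(e-x)$ of~\cite{AGN}. From the same paper we take the device of setting a seller's bid to zero when computing its offer. Choosing a set first and then running an additive mechanism on a supporting clause is due to Bei et al.~\cite{BCGL}. Our rule for choosing that set is a relative of the potentials in~\cite{ABLMVZ,HL}.

Derandomizing auctions through hat puzzles is due to Aggarwal et al.~\cite{AFGHIS}, who studied revenue in digital goods auctions. The one-bit parity strategy in Lemma~\ref{lem:bit} is theirs. Ben-Zwi, Newman and Wolfovitz~\cite{BNW} applied the Lov\'asz Local Lemma to the same problem, and Appendix~\ref{app:lll} follows their idea. Our setting calls for many simultaneously balanced bits, unequal weights, and a payment bound that holds on every input.

\subsection{Roadmap}

Section~\ref{sec:half} explains why the usual deterministic mechanisms cannot pass $1/2$. Section~\ref{sec:approach} introduces price ladders and seed rules, and analyzes a first, non-truthful attempt. Section~\ref{sec:seeds} constructs a seed rule. Section~\ref{sec:truthful} defines the mechanism and proves truthfulness and budget feasibility. Section~\ref{sec:main} proves the main theorem. The appendices contain the better dependence on $\theta$ and the value oracle result.

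\section{Why Simple Deterministic Mechanisms Stop at $\frac12$}\label{sec:half}

Call a deterministic mechanism \emph{stable} if a winner that changes its bid and still wins leaves the set of winners unchanged. Every deterministic descending clock auction is stable, because a winner accepts all the prices it is offered. An example is the proportional share mechanism for additive utilities, which has ratio $1/2$ in large markets~\cite[Section 2]{AGN}.

\begin{proposition}
For every integer $k\ge1$, every stable, truthful, individually rational and budget-feasible mechanism has ratio at most $1/2$ on some $(1/k)$-large instance with unit utilities.
\end{proposition}
\begin{proof}
Take $2k$ sellers of cost $B/k$, and let $W$ be the set of winners. Individual rationality and budget feasibility give $|W|\le k$. Lower the costs of the members of $W$ to zero, one at a time. Each of them keeps winning by truthfulness, so the set of winners remains $W$. In the final instance $U^*\ge|W|+k\ge2|W|$.
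\end{proof}

To do better, we must let the bids of winners influence which other sellers win. We use the order of the bids as a substitute for randomness.

\section{Our Approach}\label{sec:approach}

Fix $M=2^d$ with $d\ge10$, and write $[M]=\{1,\dots,M\}$. The mechanism will first select a set $A$ of sellers, with \emph{weights} $w_i>0$ satisfying $w(A)=1$. Each $i\in A$ will have a \emph{rate} $z_i\in[0,3]$, which should be read as its cost per unit of weight. In this section we treat $A$, $w$ and $z$ as given, and we put
\[
L(z)=\sum_{i\in A}w_iz_i\in[0,3].
\]

\subsection{Price Ladders}

A \emph{ladder} is a vector $\rho$ with $0\le\rho_1\le\dots\le\rho_M$; we set $\rho_0=0$. Imagine that each seller $i$ draws $j\in[M]$ uniformly and is offered the price $w_i\rho_j$. The expected weight bought and the expected payment are
\[
\Val(\rho,z)=\frac1M\sum_{j=1}^Mw(\{i:z_i\le\rho_j\}),\qquad
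\Pay(\rho,z)=\frac1M\sum_{j=1}^M\rho_j\,w(\{i:z_i\le\rho_j\}).
\]
Both are nondecreasing in $\rho$ and nonincreasing in $z$. Moreover, $\Pay(\kappa\rho,z)\le\kappa\Pay(\rho,z)$ for $0\le\kappa\le1$.

We use multiples of the ladders $g(L)$, for $L\in[0,3]$, defined by
\[
g_j(L)=\frac1M\sum_{t=0}^{j-1}\Big(1-\frac LM\Big)^t .
\]
For $L=1$ and $M\to\infty$, these multiples implement the allocation rules of~\cite{AGN}. The extra parameter lets us adapt to the total cost of $A$. The resulting guarantee is described by
\[
\psi(L)=\int_0^1e^{-Lt}\,dt,\qquad\text{where }\psi(1)=1-1/e .
\]

\begin{lemma}\label{lem:g}
Let $L\in[0,3]$.
\begin{enumerate}
\item[(a)] The sequence $g_0(L)=0,g_1(L),\dots,g_M(L)$ is concave, and its increments are at least $1/(25M)$. Also $0.3\le\psi(L)\le g_M(L)\le1$.
\item[(b)] If $L'\ge0$ and $L-3/M^2\le L'\le L$, then $(1-1/M)g_j(L')\le g_j(L)\le g_j(L')$ for all $j$.
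\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=1-L/M$. The increments $q^t/M$ are nonincreasing, and $1\ge q^t\ge(1-3/M)^M\ge1/25$. For $L>0$ we have $g_M(L)=(1-q^M)/L\ge(1-e^{-L})/L=\psi(L)\ge\psi(3)\ge0.3$. For $L=0$ we have $g_M=\psi=1$.

For (b), put $q'=1-L'/M$. Then $1\ge q/q'\ge1-3/(M^2(M-3))$. Hence $1\ge(q/q')^t\ge1-1/M$ for $0\le t\le M$.
\end{proof}

\subsection{Seed Rules}

We will replace the random index of seller $i$ with a \emph{seed} $s_i$ that is computed from the other sellers' bids. A \emph{prefix} of a linear order is an initial segment of it, possibly empty.

\begin{definition}\label{def:seed}
Let $X$ be a set of sellers with positive weights and $w(X)\le1$. A \emph{seed rule} maps each linear order $\prec$ on $X$ to seeds $s_i\in[M]$, so that $s_i$ depends only on the restriction of $\prec$ to $X\setminus\{i\}$. The rule is \emph{balanced} if, for every order and all prefixes $P_1\subseteq\dots\subseteq P_M$ of it,
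\begin{equation}\label{eq:balanced}
\Big|\sum_{j=1}^Mw(\{i\in P_j:s_i=j\})-\frac1M\sum_{j=1}^Mw(P_j)\Big|\le\frac2M .
\end{equation}
A number $\sigma\in(0,1/M^2]$ is \emph{admissible} if a balanced seed rule exists whenever all weights are at most $\sigma$.
\end{definition}

If $\prec$ sorts the sellers by rate and $P_j=\{i:z_i\le\rho_j\}$, then \eqref{eq:balanced} says that the seeds buy almost the same weight as random indices would. This must hold for every order, although no seed depends on the position of its own seller.

\subsection{Example: One Balanced Bit}

Let $\Gamma\subseteq S$ be ordered by $\prec$. For $T\subseteq\Gamma$, let $\inv(T)$ be the number of pairs $i<j$ in $T$ with $j\prec i$. If $i$ has the $p$-th smallest index in $\Gamma$, its \emph{parity bit} in $\Gamma$ is
\[
p+\inv(\Gamma\setminus\{i\})\pmod2 .
\]
This depends only on the order of the other members. For instance, if $\Gamma=\{1,2,3\}$ and $2\prec3\prec1$, then sellers $2,3,1$ receive the bits $1,0,1$.

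\begin{lemma}[\cite{AFGHIS}]\label{lem:bit}
The parity bits alternate along $\prec$.
\end{lemma}
\begin{proof}
Let $r$ be the position of $i$ in $\prec$. Let $x$ count the members $j<i$ with $i\prec j$, and let $y$ count the members $j>i$ with $j\prec i$. Then $r=p-x+y$ and $\inv(\Gamma\setminus\{i\})=\inv(\Gamma)-x-y$. So the bit of $i$ is congruent to $r+\inv(\Gamma)$.
\end{proof}

\subsection{First Attempt: One Ladder for All Sellers}

Set $b=1-12/M$. The remaining $12/M$ of the budget will cover the error of the seed rule. Define the \emph{stopping rate} $\mu(z)$ to be the largest nonnegative multiple $\mu$ of $1/M$ with
\[
\Pay\big(\mu\,g(L(z)),z\big)\le b .
\]
With $\mu=\mu(z)$ and $L=L(z)$, define three ladders:
\begin{equation}\label{eq:ladders}
\rho=\mu\,g(L),\qquad\rho^+=(\mu+1/M)\,g(L),\qquad\rho^-=(1-8/M)\rho^+ .
\end{equation}

\begin{lemma}\label{lem:mu}
The stopping rate exists, and $b\le\mu<20$. Moreover, $\rho_M<6$ and $\frac1M\sum_j\rho_j\ge\frac12$.
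\end{lemma}
\begin{proof}
Suppose that a multiple of $g(L)$ has top entry at least $6$. By concavity, its entries with $j\ge M/2$ are at least $3$. Every seller accepts these, so the payment is at least $3/2$. Hence $\mu$ exists, $\rho_M<6$, and $\mu<6/0.3$. Since $g_j\le1$ and $b$ is a multiple of $1/M$, we have $\mu\ge b$. Finally,
\[
\frac1M\sum_j\rho_j\ge\frac1M\sum_j\rho^+_j-\frac1M\ge\Pay(\rho^+,z)-\frac1M>1-\frac{13}M\ge\frac12 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:val}
$\Val(\rho^-,z)\ge\psi(L)-275/M$.
\end{lemma}
\begin{proof}
Write $\mu^+=\mu+1/M$ and $q=1-L/M$. Since $Lg_j(L)=1-q^j$, we have
\[
\frac{\mu^+-L\rho^+_j}M=\frac{\mu^+q^j}M=q(\rho^+_j-\rho^+_{j-1}).
\]
Fix a seller $i$, and sum this identity over the $j\in[M]$ with $\rho^+_j\ge z_i$. The sum telescopes and is at least $q(\rho^+_M-z_i)$. This bound also holds if there is no such $j$. Multiplying by $w_i$ and summing over $i$ gives
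\[
\mu^+\Val(\rho^+,z)-L\,\Pay(\rho^+,z)\ge q\big(\mu^+g_M(L)-L\big).
\]
Now use $\Pay(\rho^+,z)>b$, $q\le1$, $L\le3$ and $\mu^+\ge1/2$:
\[
\Val(\rho^+,z)\ge q\,g_M(L)+\frac{L(b-q)}{\mu^+}\ge\psi(L)-\frac3M-\frac{72}M .
\]
For $j>200$, Lemma~\ref{lem:g}(a) gives $(1-8/M)g_j(L)\ge g_j(L)-8/M\ge g_{j-200}(L)$. That is, $\rho^-_j\ge\rho^+_{j-200}$. Hence $\Val(\rho^-,z)\ge\Val(\rho^+,z)-200/M$.
\end{proof}

The ladder $\rho$ is therefore affordable and buys almost $\psi(L)$. Offering it is not truthful, since it depends on every bid. For $i\in A$, let $z^i$ be $z$ with its $i$-th entry replaced by zero. We give seller $i$ the personal ladder
\begin{equation}\label{eq:personal}
\rho^i=(1-1/M)\,\mu(z^i)\,g(L(z^i)),
\end{equation}
which does not depend on $z_i$.

\begin{lemma}\label{lem:sandwich}
If $w_i\le1/M^2$, then $\rho^-\le\rho^i\le\rho$ entrywise.
\end{lemma}
\begin{proof}
Let $L'=L(z^i)$. Then $L-3/M^2\le L'\le L$, so Lemma~\ref{lem:g}(b) applies.

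For every $\mu'\ge0$ we have $\Pay(\mu'g(L'),z^i)\ge\Pay(\mu'g(L),z)$. Thus $\mu(z^i)\le\mu$. Together with $(1-1/M)g(L')\le g(L)$, this gives $\rho^i\le\rho$.

Next let $0\le\mu'\le(1-3/M)\mu$. Then $\mu'g(L')\le(1-2/M)\rho$, and so
\[
\Pay(\mu'g(L'),z^i)\le\Big(1-\frac2M\Big)\Pay(\rho,z^i)\le\Big(1-\frac2M\Big)(b+6w_i)\le b .
\]
The middle inequality uses $\rho_M<6$. It follows that $\mu(z^i)\ge(1-3/M)\mu-1/M$. Since $\mu+1/M\ge1/2$, we get
\[
\Big(1-\frac1M\Big)\mu(z^i)\ge\Big(1-\frac4M\Big)\Big(\mu+\frac1M\Big)-\frac2M\ge\Big(1-\frac8M\Big)\Big(\mu+\frac1M\Big).
\]
As $g(L')\ge g(L)$, this proves $\rho^i\ge\rho^-$.
\end{proof}

\section{An Explicit Balanced Seed Rule}\label{sec:seeds}

A seed consists of $d$ bits. It is tempting to split the sellers by their parity bits and recurse within each half. This fails, because the bid of a seller affects who else is in its half. We avoid the problem by arranging the sellers in a $d$-dimensional grid and using a new direction for each bit.

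\begin{lemma}\label{lem:grid}
Let $N=M^{2d}$. On a set of $N$ sellers there is a seed rule, computable in time polynomial in $N$, such that for every order, every prefix $P$ and every $j\in[M]$,
\[
\big|\,|\{i\in P:s_i=j\}|-|P|/M\,\big|\le N/M^2 .
\]
\end{lemma}
\begin{proof}
Let $K=M^2$, and identify the sellers with the points of $[K]^d$ in a fixed way. A \emph{line in direction $k$} is a set of $K$ points that agree in all coordinates other than the $k$-th. For $k=1,\dots,d$ in turn, do the following. Partition each line in direction $k$ into classes according to the first $k-1$ bits of its members. Then let the $k$-th bit of each seller be its parity bit in its class. The $d$ bits encode the seed.

Let $C_k(i)$ be the set of points that agree with $i$ in coordinates $k+1,\dots,d$. We claim that the first $k$ bits of $i$ depend only on the order of $C_k(i)\setminus\{i\}$. This is trivial for $k=0$. For the inductive step, let $i'\ne i$ lie on the line through $i$ in direction $k$. Then $C_{k-1}(i')\subseteq C_k(i)$. Also $i\notin C_{k-1}(i')$, since $i$ and $i'$ differ in coordinate $k$. So the order of $C_k(i)\setminus\{i\}$ determines the first $k-1$ bits of every such $i'$, and also those of $i$. It therefore determines the class of $i$ and the order of the other members of that class. These determine the parity bit, which proves the claim. The case $k=d$ shows that we have a seed rule.

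Fix a prefix $P$. Let $E_k$ be the maximum, over strings of $k$ bits, of the absolute difference between $|P|/2^k$ and the number of members of $P$ whose bits begin with that string. Then $E_0=0$. The set $P$ meets each class in a prefix of that class. By Lemma~\ref{lem:bit}, each value of the next bit is taken by half of this prefix, up to an error of $1/2$. There are $K^{d-1}$ lines in each direction, so $E_k\le E_{k-1}/2+K^{d-1}/2$. Hence $E_d\le K^{d-1}=N/M^2$.
\end{proof}

\begin{lemma}\label{lem:explicit}
The number $\sigma=2^{-2d^2-d}$ is admissible, with a seed rule computable in polynomial time.
\end{lemma}
\begin{proof}
Note that $\sigma=1/(MN)$. Sort $X$ by nonincreasing weight, breaking ties by index, and cut it into consecutive blocks of $N$ sellers. Apply Lemma~\ref{lem:grid} in each full block. If the last block is incomplete, give all its members seed $1$.

The expression inside the absolute value in \eqref{eq:balanced} equals $\sum_iw_i\Delta_i$, where
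\begin{equation}\label{eq:delta}
\Delta_i=\mathbf 1[i\in P_{s_i}]-\frac{|\{j:i\in P_j\}|}M\in[-1,1].
\end{equation}
Consider a full block $Y$ with largest weight $w^+$ and smallest weight $w^-$. Summing Lemma~\ref{lem:grid} over $j$ gives $|\sum_{i\in Y}\Delta_i|\le N/M$. Thus
\[
\Big|\sum_{i\in Y}w_i\Delta_i\Big|\le w^-\frac NM+N(w^+-w^-)\le\frac{w(Y)}M+N(w^+-w^-).
\]
An incomplete last block contributes at most $N$ times its largest weight. The blocks are sorted, so the terms involving $N$ telescope. The total is at most $1/M+N\sigma=2/M$.
\end{proof}

\section{A Parameterized Class of Truthful Mechanisms}\label{sec:truthful}

Fix an XOS utility $U$ with clause set $\cA$, and an admissible $\sigma$. The mechanism first screens the sellers and then makes one offer to each survivor. Throughout, let
\[
\gamma=\frac{e-2}{e-1}\approx0.418,\qquad\text{so that }1/\gamma<2.4 .
\]

\subsection{Screening}

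Ideally we would select the set $A$ that maximizes $U(A)e^{-\gamma c(A)}$. We round the clauses so that the maximization can be carried out efficiently.

For each $\tilde a\in\cA$ and each seller $h$ with $\tilde a_h>0$, put $\delta=\tilde a_h/(nM)$ and define a \emph{rounded clause} $a$ by
\[
a_i=\begin{cases}\delta\lfloor\tilde a_i/\delta\rfloor&\text{if }0<\tilde a_i\le\tilde a_h,\\0&\text{otherwise.}\end{cases}
\]
A \emph{candidate} is a pair $(a,T)$, where $a$ is a rounded clause and $T$ is a nonempty subset of $\{i:a_i>0\}$. The candidates do not depend on the bids. Each of them satisfies
\begin{equation}\label{eq:cand}
a(T')\le U(T')\ \text{ for }T'\subseteq T,\qquad a(T)\le n^2M\delta,\qquad\frac{a_i}{a(T)}\ge\frac1{n^2M}\ \text{ for }i\in T .
\end{equation}

Let $\eta=1/(4n^2M)$. Let $\Lambda(v)$ be a rational number within $\eta$ of $(\ln v)/\gamma$, computed from $v$ by a fixed procedure. The \emph{score} of $(a,T)$ is $\Lambda(a(T))-c(T)$. Screening returns the candidate $(a,A)$ of highest score. Ties are broken by a fixed order on the rounded clauses, then by $a(T)$, and then by $\sum_{i\in T}2^i$. If there is no candidate, then $U\equiv0$ and we buy nothing.

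For $i\in A$, put $w_i=a_i/a(A)$. Call $i$ \emph{light} if $w_i\le\sigma$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:screen}
Screening has the following properties.
\begin{enumerate}
\item[(a)] Fix all bids other than $c_i$. There is a threshold $\tau_i$, possibly infinite, such that $i\in A$ if $c_i<\tau_i$ and $i\notin A$ if $c_i>\tau_i$. All bids for which $i\in A$ yield the same pair $(a,A)$.
\item[(b)] Every light seller has $c_i\le3w_i$.
\item[(c)] $a(A)\,e^{\gamma(1-c(A))}\ge(1-2/M)U^*$. In particular, $a(A)\ge U^*/2$.
\item[(d)] The pair $(a,A)$ and the thresholds can be computed in time polynomial in $M$ and the input length, when $\cA$ is listed in the input.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Changing $c_i$ shifts the scores of all candidates containing $i$ by the same amount, and leaves the other scores unchanged. So the best candidate of each kind does not depend on $c_i$. The threshold is the bid at which these two candidates tie.

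(b) Since $w_i<1$, the pair $(a,A\setminus\{i\})$ is a candidate. Comparing scores, and using $2\eta\le w_i/2$ from \eqref{eq:cand}, we get
\[
c_i\le\frac1\gamma\ln\frac1{1-w_i}+2\eta\le\frac{w_i}{\gamma(1-\sigma)}+\frac{w_i}2\le3w_i .
\]

(c) Assume $U^*>0$. Let $O$ be an optimal set, and let $\tilde a$ be a clause with $\tilde a(O)=U^*$. Choose $h\in O$ maximizing $\tilde a_h$. Then $0<\tilde a_h\le U(\{h\})\le U^*$. Let $a'$ be the rounded clause obtained from $\tilde a$ and $h$, and let $T=\{i\in O:a'_i>0\}$. Then $c(T)\le1$ and $a'(T)\ge U^*-n\delta\ge(1-1/M)U^*$. Comparing the scores of $(a,A)$ and $(a',T)$ gives
\[
\frac{\ln a(A)}\gamma-c(A)\ge\frac{\ln((1-1/M)U^*)}\gamma-1-2\eta .
\]
This implies the first claim, since $e^{-2\gamma\eta}\ge1-1/M$. The second follows from $e^{-\gamma}>0.65$.

(d) There are at most $n|\cA|$ rounded clauses. For each of them, $a(T)/\delta$ is an integer at most $n^2M$. The knapsack dynamic program finds a cheapest set for each such integer, respecting the tie-breaking rule. Running it without seller $i$ yields $\tau_i$.
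\end{proof}

\subsection{Offers and Payments}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Mechanism} $\textsc{Seeded}(M,\sigma)$
\begin{enumerate}
\item Run screening to obtain $(a,A)$ and the weights $w_i$. Sellers outside $A$ lose.
\item Set $z_i=c_i/w_i$ for light sellers, and $z_i=0$ for heavy sellers.
\item Order the light sellers by $z_i$, breaking ties by index. Compute their seeds $s_i$ with a balanced seed rule that is fixed in advance for this set and these weights.
\item Offer $o_i=w_i\rho^i_{s_i}$ to each light seller, with $\rho^i$ as in \eqref{eq:personal}. Offer $o_i=w_i/2$ to each heavy seller.
\item Seller $i\in A$ wins if $c_i\le o_i$. It is then paid $\min\{o_i,\tau_i\}$.
\end{enumerate}
\end{minipage}}
\end{center}

By Lemma~\ref{lem:screen}(b), $z\in[0,3]^A$ for every bid vector. So the results of Section~\ref{sec:approach} always apply. Below, $L=L(z)$, and $\rho$ and $\rho^-$ are the ladders in \eqref{eq:ladders}.

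\begin{lemma}\label{lem:truth}
The mechanism is truthful and individually rational.
\end{lemma}
\begin{proof}
Fix all bids other than $c_i$. By Lemma~\ref{lem:screen}(a), all bids with which $i$ survives screening give the same set $A$ and the same weights. They therefore give the same vector $z^i$ and the same order of the other light sellers. So they give the same offer $o_i$. Consequently, the winning bids of $i$ form an initial interval with supremum $\min\{o_i,\tau_i\}$, and this is the payment.
\end{proof}

\begin{lemma}\label{lem:budget}
The mechanism is budget feasible on every bid vector.
\end{lemma}
\begin{proof}
Let $P_j$ be the set of light sellers with $z_i\le\rho_j$. These sets are nested prefixes. By Lemma~\ref{lem:sandwich}, a light winner with seed $j$ belongs to $P_j$ and is paid at most $w_i\rho_j$. Put
\[
D_j=w(\{i\in P_j:s_i=j\})-w(P_j)/M .
\]
Applying \eqref{eq:balanced} to the chain $\emptyset,\dots,\emptyset,P_k,\dots,P_M$ gives $\sum_{j\ge k}D_j\le2/M$ for every $k$. Hence
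\[
\sum_j\rho_jD_j=\sum_k(\rho_k-\rho_{k-1})\sum_{j\ge k}D_j\le\frac{2\rho_M}M\le\frac{12}M .
\]
So the light sellers receive at most their contribution $\frac1M\sum_j\rho_jw(P_j)$ to $\Pay(\rho,z)$, plus $12/M$.

A heavy seller has $z_i=0$, so its contribution to $\Pay(\rho,z)$ is $w_i\cdot\frac1M\sum_j\rho_j$. By Lemma~\ref{lem:mu}, this is at least its offer $w_i/2$. The total payment is thus at most $\Pay(\rho,z)+12/M\le1$.
\end{proof}

\section{A $(1-1/e)$-Approximate Optimal Deterministic Mechanism}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there is a deterministic, truthful, individually rational and budget-feasible mechanism for indivisible items and XOS utilities that has ratio at least $1-1/e-\eps$ on all $\theta$-large instances. We may take either of the following.
\begin{enumerate}
\item[(i)] $\theta=2^{-O(\log^2(1/\eps))}$, with running time polynomial in $1/\eps$ and the input length when the clauses are listed. In particular, the mechanism is polynomial for additive utilities.
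\item[(ii)] $\theta=\Omega(\eps^2/\log^3(1/\eps))$, with no bound on the running time.
\end{enumerate}
\end{theorem}

The proof has two steps. First we show that the mechanism buys almost a $\psi(L)$ fraction of the weight of $A$. Then we show that screening makes up for the dependence of this fraction on $L$.

\begin{lemma}\label{lem:weight}
On a $(\sigma/2)$-large instance, the set $W$ of winners satisfies $w(W)\ge(1-924/M)\psi(L)$.
\end{lemma}
\begin{proof}
Let $i$ be heavy. By \eqref{eq:cand} and Lemma~\ref{lem:screen}(c), we have $U(\{i\})\ge a_i>\sigma a(A)\ge(\sigma/2)U^*$. The large market assumption then forces $c_i\le\sigma/2<w_i/2$. So every heavy seller wins, and contributes to $w(W)$ exactly what it contributes to $\Val(\rho^-,z)$.

By Lemma~\ref{lem:sandwich}, a light seller wins whenever $z_i\le\rho^-_{s_i}$. Apply \eqref{eq:balanced} to the prefixes $\{i\text{ light}:z_i\le\rho^-_j\}$, and then use Lemma~\ref{lem:val}:
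\[
w(W)\ge\Val(\rho^-,z)-\frac2M\ge\psi(L)-\frac{277}M .
\]
The claim follows from $\psi(L)\ge0.3$.
\end{proof}

The next inequality explains the choice of $\gamma$.

\begin{lemma}\label{lem:jensen}
For every $L\ge0$, we have $\psi(L)\ge(1-1/e)\,e^{\gamma(1-L)}$.
\end{lemma}
\begin{proof}
Let $\xi$ have density $e^{-t}/\psi(1)$ on $[0,1]$. Its mean is $(1-2/e)/(1-1/e)=\gamma$. By Jensen's inequality, $\psi(L)=\psi(1)\,\mathbb{E}[e^{(1-L)\xi}]\ge\psi(1)e^{\gamma(1-L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=2^d$ be the smallest power of two with $M\ge1024/\eps$. Take $\sigma$ from Lemma~\ref{lem:explicit} for (i), or from Lemma~\ref{lem:lll} in Appendix~\ref{app:lll} for (ii). Put $\theta=\sigma/2$, and run $\textsc{Seeded}(M,\sigma)$. Lemmas~\ref{lem:truth} and~\ref{lem:budget} give truthfulness, individual rationality and budget feasibility.

The number $L$ is the total cost of the light sellers, so $L\le c(A)$. Using \eqref{eq:cand} and Lemmas~\ref{lem:weight}, \ref{lem:jensen} and~\ref{lem:screen}(c) in turn, we obtain
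\begin{align*}
U(W)\ge a(A)\,w(W)&\ge\Big(1-\frac{924}M\Big)\Big(1-\frac1e\Big)\,a(A)\,e^{\gamma(1-c(A))}\\
&\ge\Big(1-\frac{926}M\Big)\Big(1-\frac1e\Big)U^*\ge\Big(1-\frac1e-\eps\Big)U^* .
\end{align*}

In case (i), screening and the seed rule take polynomial time. Each stopping rate is found by testing at most $20M$ values, and all numbers involved are rationals of polynomial length.
\end{proof}

\section{Conclusion}

In large markets, deterministic mechanisms for indivisible items match the optimal randomized ratio $1-1/e$ for additive, submodular and XOS utilities. The only use of randomness is to spread the sellers evenly over a ladder of prices, and the order of the other bids can do this on every input.

Two questions remain open. The first is whether a deterministic mechanism can reach $1-1/e$ with polynomially many value queries when the utility is monotone submodular. Our screening step is an exact maximization, and our truthfulness proof needs its output to stay fixed when a survivor changes its bid. The greedy algorithm does not have this property. The second question concerns the speed of convergence. Our mechanisms take $\eps$ as a parameter and need very large markets, especially in polynomial time. We do not know whether a deterministic mechanism can lose only $O(\theta)$.

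\appendix

\section{A Seed Rule for Smaller Markets}\label{app:lll}

We use two standard facts.

\paragraph{Local Lemma~\cite{AS}.} Suppose that each event in a finite family has probability at most $p$, and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of the events occurs.

\paragraph{Bernstein's inequality~\cite{BLM}.} Let $X_i\in[-1,1]$ be independent, with mean zero and total variance at most $v$. Then $\Pr[|\sum_iX_i|>\sqrt{2v\lambda}+\lambda]\le2e^{-\lambda}$ for every $\lambda>0$.

\begin{lemma}\label{lem:lll}
The number $\sigma=1/(2^{10}M^2d^3)$ is admissible.
\end{lemma}
\begin{proof}
Put $m=1/\sigma$ and $\lambda=16d$. Since $d\ge10$, we have $m\le M^5$. Sort the sellers by nonincreasing weight and cut them into blocks of size $m$, the last possibly smaller. We construct a seed rule for each block separately.

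Fix a block $Y$ with largest weight $\omega$. For each $i\in Y$ and each order of $Y\setminus\{i\}$, choose an independent uniform element of $[M]$. Every outcome of these choices is a seed rule on $Y$.

A \emph{dyadic interval of level $k$}, for $1\le k\le d$, is a set $I=\{x\ell+1,\dots,(x+1)\ell\}\subseteq[M]$ with $\ell=M/2^k$ and $x$ an integer. Call an order of $Y$ \emph{good} if, for every such $I$ and every set $J$ of consecutive sellers in the order,
\begin{equation}\label{eq:good}
\Big|\sum_{i\in J}w_i\big(\mathbf 1[s_i\in I]-2^{-k}\big)\Big|\le\omega\Big(\sqrt{2|J|2^{-k}\lambda}+\lambda\Big).
\end{equation}
For a fixed order the seeds are independent, and there are at most $2Mm^2$ pairs $(I,J)$. By Bernstein's inequality, the order is bad with probability at most $4Mm^2e^{-\lambda}$. This event involves $|Y|$ of the random choices, and each choice is shared with $|Y|-1$ other orders. So we may take $D+1\le m^2$. Since $4eMm^4\le4eM^{21}\le e^{16d}$, the Local Lemma gives a seed rule for which all orders are good. Fix the first such rule in a fixed enumeration.

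Now take prefixes $P_1\subseteq\dots\subseteq P_M$, and put $t_i=|\{j:i\notin P_j\}|$. These numbers are nondecreasing along the order, and $i\in P_j$ exactly when $j>t_i$. The quantity in \eqref{eq:delta} is therefore
\[
\Delta_i=t_i/M-\mathbf 1[s_i\le t_i].
\]
It vanishes if $t_i=M$. If $t_i<M$, the binary expansion of $t_i$ partitions $\{1,\dots,t_i\}$ into dyadic intervals, with at most one of each level. The interval $I=\{x\ell+1,\dots,(x+1)\ell\}$ is used exactly when $x$ is even and $\lfloor t_i/\ell\rfloor=x+1$. So the set $J_I$ of sellers in $Y$ that use $I$ is consecutive in the order. The sets $J_I$ of a given level are disjoint. Summing \eqref{eq:good} over the pairs $(I,J_I)$, and applying the Cauchy--Schwarz inequality at each level, gives
\[
\Big|\sum_{i\in Y}w_i\Delta_i\Big|\le\omega\sum_{k=1}^d\big(\sqrt{2m\lambda}+2^k\lambda\big)\le\omega\big(d\sqrt{2m\lambda}+2M\lambda\big).
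\]
The largest weight of the first block is at most $\sigma$. The largest weight of any later block is at most the average weight of the preceding block. So the values $\omega$ add up to at most $\sigma+1/m=2\sigma$. The total error is at most
\[
2\sigma\big(d\sqrt{2m\lambda}+2M\lambda\big)=2d\sqrt{32d\sigma}+64Md\sigma\le\frac2M .\qedhere
\]
\end{proof}

\section{Submodular Utility Functions in Polynomial Time}\label{app:sub}

In this appendix $U$ is monotone, submodular, and given by a value oracle. We keep $B=1$ and write $\umax=\max_iU(\{i\})$ and $U(i\mid T)=U(T\cup\{i\})-U(T)$.

\begin{theorem}\label{thm:sub}
There is a deterministic, truthful, individually rational and budget-feasible polynomial-time mechanism whose winners have utility at least $\frac12U^*-\frac52\umax$.
\end{theorem}

The greedy rule and the bound on individual payments below follow~\cite{AGN}. There, the payments are bounded using greedy runs with one seller removed, and the budget is reduced because such a run may end with a much smaller utility. We instead give each seller a cap that already accounts for all of these runs.

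\subsection{The Mechanism}

We allow infinite bids, which stand for absent sellers. Starting from $S_0=\emptyset$, the \emph{greedy sequence} repeatedly adds a seller minimizing $c_i/U(i\mid S_{k-1})$ among those with finite bid and positive marginal utility. Ties are broken by index. Let $S_k$ be the set after $k$ steps, and let $r_k$ be the minimum ratio at step $k$. Both $r_k$ and $U(S_k)$ are nondecreasing in $k$. Let $G(c)=U(S_k)$ for the largest $k$ with $r_kU(S_k)\le1$, and let $G(c)=0$ if there is no such $k$.

For each seller $i$, define its \emph{cap} $V_i$ as the minimum of $G(c')$ over all vectors $c'$ obtained as follows. First replace $c_i$ with any $x\in[0,\infty]$. Then replace any one entry, possibly the $i$-th, with $\infty$. The cap $V_i$ does not depend on $c_i$.

\paragraph{Winner Selection.} The seller $i$ added at step $k$ wins if $r_kU(S_k)\le1$ and $U(S_k)\le V_i$.

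\paragraph{The Payment Rule.} Each winner is paid the supremum of its winning bids.

\subsection{Analysis}

\begin{lemma}\label{lem:G}
For every $c$, we have $G(c)\ge(U^*(c)-\umax)/2$, where $U^*(c)$ is the optimum under costs $c$.
\end{lemma}
\begin{proof}
Let $G(c)=U(S_k)$, with $k=0$ allowed. If the sequence ends at step $k$, then $G(c)\ge U^*(c)$. Otherwise $r_{k+1}U(S_{k+1})>1$, and every seller satisfies $U(i\mid S_k)\le c_i/r_{k+1}$. By monotonicity and submodularity,
\[
U^*(c)\le U(S_k)+1/r_{k+1}\le U(S_k)+U(S_{k+1})\le2G(c)+\umax .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
\emph{Truthfulness and individual rationality.} Until seller $i$ is added, the sequence agrees with the sequence in which $i$ is absent. If $i$ lowers its bid, it is added at the same step or earlier, with a marginal utility at least as large. Neither its ratio nor the utility of the prefix ending with it increases, and its cap is unchanged. So a winner keeps winning.

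\emph{Budget feasibility.} Let $i$ be a winner, and let $\partial_i$ be its marginal utility when it is added. Write $S'_k$ and $r'_k$ for the sequence without $i$, and let $G_{-i}=U(S'_h)$ be the corresponding value of $G$. Note that $G_{-i}\ge V_i>0$.

Suppose that $i$ bids $x\ge c_i$ and still wins, being added at step $k$ with marginal utility $\partial\le\partial_i$. If $h\ge k$, then $x/\partial\le r'_k\le r'_h\le1/G_{-i}$. If $h<k$, then $G_{-i}\le U(S'_{k-1}\cup\{i\})$, and the winning condition again gives $x/\partial\le1/G_{-i}$. So $i$ is paid at most $\partial_i/G_{-i}$.

Let $\ell$ be the last winner in the greedy sequence. Its winning condition shows that the marginal utilities of all winners add up to at most $V_\ell$. By the definition of the cap, $V_\ell\le G_{-i}$ for every $i$. The total payment is therefore at most $1$.

\emph{Approximation.} Put $V=(U^*-3\umax)/2$, and assume $V>0$, as the claim is trivial otherwise. Changing two bids lowers the optimum by at most $2\umax$. By Lemma~\ref{lem:G}, both $G(c)$ and all the caps are at least $V$. So every member of the longest prefix $S_k$ with $U(S_k)\le V$ wins. This prefix has utility at least $V-\umax$.

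\emph{Running time.} Fix all bids other than the bid $x$ of seller $i$. The step at which $i$ is added is determined by comparing $x$ with the numbers $r'_k\,U(i\mid S'_{k-1})$. Once this step is fixed, so is the whole sequence, and only one of the tests $r_kU(S_k)\le1$ involves $x$. Hence $G$, and the event that $i$ wins, are piecewise constant in $x$, with $O(n)$ breakpoints that can be computed in polynomial time. Evaluating at and between these breakpoints yields the caps and the payments.
\end{proof}

\end{document}
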